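\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Small-Gain Analysis of SAGA with Random Reshuffling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study SAGA on an average of $n$ smooth convex functions, visited in a fresh random order in every epoch. Using a nonlinear small-gain argument, we prove that the method converges with a step-size independent of $n$ and needs $O((n+\kappa)\log(1/\epsilon))$ gradient evaluations, where $\kappa$ is the condition number. This matches the guarantee for independent sampling and improves on the best previous bound of $O(n\kappa\log(1/\epsilon))$. We also prove that if one order is reused in every epoch, then $\Omega(n\kappa)$ evaluations are needed, whatever the constant step-size.
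\end{abstract}

\section{Introduction}

SAGA \cite{saga} is one of the standard methods for minimizing an average of $n$ functions. It stores the most recent gradient of each function in a table, and uses the table to reduce the variance of a stochastic gradient step. When the functions are sampled independently, it reaches accuracy $\epsilon$ after $O((n+\kappa)\log(1/\epsilon))$ gradient evaluations, while gradient descent needs $O(n\kappa\log(1/\epsilon))$. Replacing the product $n\kappa$ by the sum $n+\kappa$ is the reason to use the method.

In practice one often shuffles the data, passes through it once, and shuffles again. This is called random reshuffling, and it has been reported to make SAGA faster \cite{ying}. The theory has not caught up with this observation. The known guarantees for reshuffled SAGA are no better than the guarantee for gradient descent, so they show no benefit from variance reduction at all.

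These guarantees come from slowing the iterate down. With a step-size of order $1/(nL)$, where $L$ is the smoothness constant, the iterate moves little during a pass. The table is then nearly up to date, and the method is a perturbation of gradient descent. The rate $n+\kappa$ requires a step-size of order $1/L$. The iterate can then move far in one pass, the table is stale, and, without independent sampling, the staleness biases the update.

A similar difficulty arises in actor-critic methods, where the actor is traditionally slowed down so that the critic can keep up. Olshevsky and Gharesifard \cite{og} avoided the slowdown by bounding the accumulated error of each part in terms of the other, and closing the loop with a small-gain theorem that allows a square-root term. We apply their idea to the loop between the iterate and the table.

\subsection{Literature Review}

Ying, Yuan and Sayed \cite{ying} first proved linear convergence of reshuffled SAGA, with complexity $O(n\kappa^2\log(1/\epsilon))$. Park and Ryu \cite{park} proved linear convergence for the cyclic order. The recent analysis of Zhu, Heath and Mitra \cite{zhu} uses the sampling only through a bound on the age of the table entries. Under reshuffling this age is less than $2n$, and their argument gives $O(n\kappa\log(1/\epsilon))$. As far as we know, this is the best available bound for reshuffled SAGA. All three analyses use step-sizes that shrink with $n$.

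Bounds of order $n\kappa\log(1/\epsilon)$ have also been obtained for other variance-reduced methods under reshuffling: a damped version of Finito \cite{huang}, SVRG when $n$ is large relative to $\kappa$ \cite{malinovsky}, and variants of SVRG and SARAH without full gradients \cite{medyakov}. For regularized least squares with $n$ large relative to $\kappa$, Shamir \cite{shamir} showed that SVRG keeps its usual rate during a single pass without replacement.

For plain stochastic gradient descent (SGD), reshuffling with large step-sizes can be analyzed by exchanging two entries of the permutation and using the stability of gradient steps \cite{hardt}. This technique is due to Nagaraj, Jain and Netrapalli \cite{nagaraj}; see also \cite{sherman}. Liu \cite{liu} recently showed that reshuffled SGD is at least as fast as independently sampled SGD on smooth convex problems. An epoch of SVRG is an epoch of SGD on a fixed collection of shifted functions, so results of this kind are applicable to it. They do not cover SAGA, whose table changes during the epoch.

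\subsection{Our contribution}

We prove that reshuffled SAGA, without modification, converges for all step-sizes up to $c/L$, where $c$ is an absolute constant. Its complexity is $O((n+\kappa)\log(1/\epsilon))$ in the strongly convex case, and its error after $K$ steps is $O(1/K)$ in the convex case. Both bounds have the same form as those for independent sampling. The first improves the state of the art by a factor of order $\min(n,\kappa)$.

We also prove that this gain comes from the reshuffling. If the same order is used in every epoch, even an order drawn at random, then SAGA can diverge for every step-size above $100/(nL)$, and it needs $\Omega(n\kappa)$ steps. Thus no analysis based only on the age of the table entries could give our result.

\section{Background: SAGA and Random Reshuffling}

Let $n\ge2$. We wish to minimize
\[
f(x)=\frac1n\sum_{i=1}^n f_i(x),\qquad x\in\mathbb{R}^d .
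\]
The method is given in Algorithm~\ref{alg}. Each step evaluates one gradient, and a block of $n$ steps is an \emph{epoch}.

\begin{algorithm}
\caption{SAGA with random reshuffling}\label{alg}
Choose a step-size $\gamma>0$, a point $x_0$ and a table $y_1,\dots,y_n\in\mathbb{R}^d$.

For $t=0,1,\dots$, draw a uniformly random ordering $\pi_t(0),\dots,\pi_t(n-1)$ of $\{1,\dots,n\}$, independently of the past. For $j=0,\dots,n-1$, let $k=tn+j$ and $i_k=\pi_t(j)$, and set
\begin{equation}\label{eq:saga}
x_{k+1}=x_k-\gamma\Big(\nabla f_{i_k}(x_k)-y_{i_k}+\frac1n\sum_{i=1}^n y_i\Big),
\qquad\text{then}\qquad y_{i_k}\leftarrow\nabla f_{i_k}(x_k).
\end{equation}
\end{algorithm}

Under independent sampling, the last two terms of the direction in \eqref{eq:saga} cancel in expectation. Under reshuffling they do not. The entry $y_{i_k}$ always dates from the previous epoch, while the average includes the entries already refreshed in the current one. This bias is present even if all the $f_i$ are equal, and it does not vanish as $n$ grows.

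\section{Assumptions}

Our first assumption is in force throughout.

\begin{assumption}[Smoothness and convexity]\label{a1}
Each $f_i$ is convex with $L$-Lipschitz gradient, and $f$ has a minimizer $x^*$.
\end{assumption}

We use two standard consequences \cite{nesterov}. If $h$ is convex with $L$-Lipschitz gradient, then $\|\nabla h(x)\|^2\le2L(h(x)-\inf h)$, and the map $x\mapsto x-\gamma\nabla h(x)$ is nonexpansive for $\gamma\le2/L$.

The second assumption is needed only for the linear rate. It holds when $f$ is $\mu$-strongly convex, and asks nothing more of the individual $f_i$.

\begin{assumption}[Quadratic growth]\label{a2}
For some $\mu>0$ and all $x$, we have $f(x)-f(x^*)\ge\frac\mu2\|x-x^*\|^2$. We write $\kappa=L/\mu$.
\end{assumption}

\section{Our Main Result}

Let $y_i^t$ be the $i$th table entry at the start of epoch $t$. We measure the error at that moment by
\[
\Psi_t=\|x_{tn}-x^*\|^2+\gamma^2\sum_{i=1}^n\|y_i^t-\nabla f_i(x^*)\|^2+\gamma^2\Big\|\sum_{i=1}^n y_i^t\Big\|^2 .
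\]

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, if Assumption~\ref{a1} holds and $\gamma\le c/L$, then Algorithm~\ref{alg} has the following properties, from any initial point and table.
\begin{enumerate}
\item[(a)] For every positive multiple $K$ of $n$,
\[
\E f\Big(\frac1K\sum_{k=0}^{K-1}x_k\Big)-f(x^*)\le\frac{C\Psi_0}{\gamma K}.
\]
\item[(b)] If Assumption~\ref{a2} also holds, then for every $t\ge0$,
\[
\E\Psi_t\le C\Psi_0\exp\Big(-\frac{t}{C}\min(1,\gamma\mu n)\Big).
\]
\end{enumerate}
\end{theorem}

Take $\gamma=c/L$. By (b), $O((n+\kappa)\log(1/\epsilon))$ gradient evaluations give $\E\Psi_t\le\epsilon\Psi_0$. With the centered initialization $y_i^0=\nabla f_i(x_0)-\nabla f(x_0)$ of \cite{sag}, we have $\Psi_0\le\|x_0-x^*\|^2+2\gamma^2Ln(f(x_0)-f(x^*))$. The bound in (a) is then
\[
O\Big(\frac{L\|x_0-x^*\|^2+n(f(x_0)-f(x^*))}{K}\Big),
\]
as in \cite{saga} for independent sampling.

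Our second theorem concerns the cyclic and shuffle-once variants of the method.

\begin{theorem}\label{thm:fixed}
Let $0<\mu\le L$, and let every $f_i$ equal $\frac12(Lx(1)^2+\mu x(2)^2)$ on $\mathbb{R}^2$. Run \eqref{eq:saga} with the same order in every epoch, from $x_0=(1,1)$, with all table entries equal to $0$ or all equal to $\nabla f(x_0)$. If $\gamma\ge100/(nL)$, the iterates are unbounded. If $\gamma<100/(nL)$, then $\|x_k-x^*\|\ge1/2$ for all $k\le n\kappa/900$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} settles the scaling with $n$ and $\kappa$, but it does not give a practical step-size. We have not optimized the constants, and the proof yields $c=10^{-12}$, whereas $c=1/3$ is allowed under independent sampling \cite{saga}.
\end{remark}

\subsection{Key ideas in the proof of Theorem~\ref{thm:main}}

We follow three quantities, each summed over the whole run: the suboptimality $F$ of the iterates, the squared error $Y$ of the table entries, and the squared size $M$ of the table mean. With suitable normalizations, and up to absolute constants, we show that
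\[
F\lesssim\Psi_0+Y+M,\qquad Y\lesssim\Psi_0+\gamma LF,\qquad M\lesssim\sqrt{F(\Psi_0+Y)}+\Psi_0+Y .
\]
A nonlinear small-gain lemma then bounds all three quantities once $\gamma L$ is below an absolute constant.

The third inequality is the main step. The obvious bound is $M\lesssim nY$, which gives a loop gain of order $n\gamma L$ and leads back to step-sizes of order $1/(nL)$. To improve on it, we use the fact that the table mean is a filtered version of the velocity of the iterate. The bias in the update is the change of this mean since the start of the epoch, and the gain from velocity to bias turns out to be at most $1/\sqrt2$. Since this is below one, the bias cannot sustain itself.

The step-to-step velocity is too noisy for this purpose, so we work with the difference between the iterate and a moving average of past iterates. Convexity controls this difference, as in analyses of the last iterate of SGD \cite{shamirzhang}. In the language of control, we use a Zames--Falb multiplier \cite{zames,lessard} with a long memory. Optimizing the length of the memory produces the square root.

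\section{Proof of our main result}

Throughout this section, Assumption~\ref{a1} holds and $\gamma L\le1/128$. If $\Psi_0=0$ the method never moves, so we assume $\Psi_0>0$. Only finitely many permutations are involved up to any time, so all expectations are finite.

\subsection{Notation}

Translate so that $x^*=0$. Replace $f_i(x)$ by $f_i(x)-f_i(0)-\ip{\nabla f_i(0)}{x}$ and $y_i$ by $y_i-\nabla f_i(0)$. Since $\sum_i\nabla f_i(0)=0$, this changes neither the iterates nor $\Psi_t$. We may therefore assume that
\[
f_i\ge0,\qquad f_i(0)=0,\qquad\|\nabla f_i(x)\|^2\le2Lf_i(x).
\]

Write $[k]=n\lfloor k/n\rfloor$ for the start of the epoch containing $k$, and $\Delta a_k=a_{k+1}-a_k$ for any sequence $a$. Let $\bar y_k$ be the mean of the table just before step $k$, and put
\[
m_k=-\gamma n\bar y_k,\qquad b_k=m_k-m_{[k]},\qquad w_k=x_k-m_k,\qquad G_t=\sum_i\|y_i^t\|^2 .
\]
Then $\Psi_t=\|x_{tn}\|^2+\gamma^2G_t+\|m_{tn}\|^2$.

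Fix a number of epochs $T\ge1$, let $K=nT$, and let $\|a\|_T^2=\frac1n\sum_{k<K}\E\|a_k\|^2$. Our three quantities are
\[
F=\gamma\sum_{k<K}\E f(x_k),\qquad
Y=\gamma^2\sum_{t=0}^T\E G_t,\qquad
M=\|m\|_T^2+\sum_{t=0}^T\E\|m_{tn}\|^2 .
\]
We also set $W=\Psi_0+Y$.

\subsection{Reformulating SAGA}

In epoch $t$, define the shifted functions and sampled gradients
\[
h_i(x)=f_i(x)-\ip{y_i^t-\bar y_{tn}}{x},\qquad u_k=\nabla h_{i_k}(x_k).
\]
The $h_i$ are determined before $\pi_t$ is drawn. They are convex with $L$-Lipschitz gradients, and their average is $f$. An epoch of SAGA is an epoch of SGD on these functions, plus the bias $b_k/n$.

\begin{proposition}[Reformulation]
For every $k$,
\begin{align}
\Delta x_k&=-\gamma u_k+b_k/n,\label{eq:x}\\
\Delta m_k&=-\gamma u_k-m_{[k]}/n=\Delta x_k-m_k/n,\label{eq:m}\\
w_{k+1}&=w_k+m_k/n=(1-1/n)w_k+x_k/n.\label{eq:w}
\end{align}
\end{proposition}

\begin{proof}
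No index repeats within an epoch, so the entry used at step $k$ is $y^t_{i_k}$, and $\nabla f_{i_k}(x_k)-y_{i_k}^t=u_k-\bar y_{[k]}$. Hence $\Delta x_k=-\gamma(u_k-\bar y_{[k]}+\bar y_k)$ and $\Delta m_k=-\gamma(u_k-\bar y_{[k]})$. These give \eqref{eq:x} and \eqref{eq:m}, and \eqref{eq:w} follows by subtraction.
\end{proof}

The identity \eqref{eq:w} already appears in \cite{saga}, where it is used to compare SAGA with Finito.

\subsection{First part of the proof: sampling without replacement}

We begin with three estimates that hold for any order.

\begin{lemma}[Crude bounds]\label{lem:crude}
We have
\[
\gamma^2\sum_{k<K}\E\|u_k\|^2\le4Y,\qquad\sum_{k<K}\E\|\Delta x_k\|^2\le12Y,\qquad M\le3nY.
\]
\end{lemma}

\begin{proof}
Summing over the steps of epoch $t$, we have $\sum_k\|\nabla f_{i_k}(x_k)\|^2=G_{t+1}$ and $\sum_k\|y_{i_k}^t-\bar y_{tn}\|^2\le G_t$. Thus $\sum_k\|u_k\|^2\le2(G_t+G_{t+1})$. During the epoch each table entry is $y_i^t$ or $y_i^{t+1}$, so $n\|\bar y_k\|^2\le G_t+G_{t+1}$. By \eqref{eq:saga}, this gives $\sum_k\|\Delta x_k\|^2\le6\gamma^2(G_t+G_{t+1})$. It also gives $\|m_k\|^2\le\gamma^2n(G_t+G_{t+1})$, and likewise $\|m_{tn}\|^2\le\gamma^2nG_t$. Sum over $t$ and take expectations.
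\end{proof}

Next we show that changing one sampled index has little effect, despite the feedback through the table. When we discuss a single epoch, we number its iterates $0,\dots,n$.

\begin{lemma}[Stability within an epoch]\label{lem:stab}
Run an epoch from the same point and table with two orders $\pi,\pi'$, whose first $j$ entries differ only in position $p<j$. Let $\xi=\gamma(\nabla h_{\pi(p)}(x_p)-\nabla h_{\pi'(p)}(x_p))$. Then the two trajectories satisfy $\|x_l-x_l'\|\le8\|\xi\|$ for all $l\le j$.
\end{lemma}

\begin{proof}
Let $a_l=\max_{l'\le l}\|x_{l'}-x'_{l'}\|$, so that $a_p=0$ and $a_{p+1}=\|\xi\|$. By \eqref{eq:w}, $w_l$ is a convex combination of $w_0,x_0,\dots,x_{l-1}$ with fixed weights. Hence $\|w_l-w_l'\|\le a_l$ and
\[
\|b_l-b_l'\|=\|m_l-m_l'\|\le2a_l .
\]
For $p<l<j$, both runs use the same function at step $l$. Nonexpansiveness and \eqref{eq:x} give $a_{l+1}\le(1+2/n)a_l$. Finally, $(1+2/n)^n<8$.
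\end{proof}

The following lemma is the only place where we use that the order is uniformly random. Its proof adapts the exchange argument of \cite{nagaraj}. Put
\[
U_k=\frac{\gamma^2}{n}\sum_{l=[k]}^{[k]+n-1}\E\|u_l\|^2,\qquad\varepsilon_k=16\gamma^2\E\|u_k\|^2+17U_k .
\]
By Lemma~\ref{lem:crude},
\begin{equation}\label{eq:eps}
\sum_{k<K}U_k\le4Y,\qquad\sum_{k<K}\varepsilon_k\le132Y .
\end{equation}

\begin{lemma}[Exchange lemma]\label{lem:swap}
Fix $\theta\in[0,1]$, and define $v_0=0$ and $v_{k+1}=(1-\theta)v_k+\theta x_k$. Then for every $k$,
\begin{align}
\gamma\E\ip{u_k}{x_k-v_k}&\ge\gamma\E[f(x_k)-f(v_k)]-\varepsilon_k,\label{eq:swap1}\\
\E\|\nabla f_{i_k}(x_k)\|^2&\le4L\,\E f(x_k)+512L^2U_k.\label{eq:swap2}
\end{align}
\end{lemma}

\begin{proof}
Condition on the past at the start of the epoch containing $k$. Let $\pi$ be its order, let $j=k-[k]$, and let $i=\pi(j)$. For $0\le p<n$, let $\pi^p$ be $\pi$ with positions $p$ and $j$ exchanged. Let $x^p,v^p$ be the values that $x_j,v_j$ take under the order $\pi^p$.

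Each $\pi^p$ is uniformly distributed, and $\pi^p(p)=i$. So for any functions $\phi_1,\dots,\phi_n$ with average $f$,
\begin{equation}\label{eq:exch}
\frac1n\sum_p\E\phi_i(x^p)=\frac1n\sum_p\E\phi_{\pi(p)}(x_j)=\E f(x_j).
\end{equation}
The same identity holds with $v$ in place of $x$.

For $p\ge j$ we have $x^p=x_j$ and $v^p=v_j$, and we set $\xi_p=0$. For $p<j$ we set $\xi_p=\gamma(\nabla h_{\pi(p)}(x_p)-\nabla h_i(x_p))$. The two gradients here are the values of $u_p$ under $\pi$ and under $\pi^p$, so
\begin{equation}\label{eq:xi}
\E\|\xi_p\|^2\le4\gamma^2\E\|u_p\|^2 .
\end{equation}
Lemma~\ref{lem:stab} gives $\|x^p-x_j\|\le8\|\xi_p\|$. Since $v_j$ is a convex combination of its value at the start of the epoch and of $x_0,\dots,x_{j-1}$, it also gives $\|v^p-v_j\|\le8\|\xi_p\|$.

Now $u_j=\nabla h_i(x_j)$. Smoothness bounds $h_i(x^p)$ from above and convexity bounds $h_i(v^p)$ from below, which yields
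\[
\ip{u_j}{x^p-v^p}\ge h_i(x^p)-h_i(v^p)-\tfrac L2\|x^p-x_j\|^2 .
\]
Therefore
\begin{align*}
\gamma\ip{u_j}{x_j-v_j}
&\ge\gamma\big(h_i(x^p)-h_i(v^p)\big)-32\gamma L\|\xi_p\|^2-16\gamma\|u_j\|\|\xi_p\|\\
&\ge\gamma\big(h_i(x^p)-h_i(v^p)\big)-16\gamma^2\|u_j\|^2-\tfrac{17}4\|\xi_p\|^2 .
\end{align*}
Averaging over $p$ and using \eqref{eq:exch} and \eqref{eq:xi} gives \eqref{eq:swap1}. Similarly,
\[
\|\nabla f_i(x_j)\|^2\le2\|\nabla f_i(x^p)\|^2+2L^2\|x^p-x_j\|^2\le4Lf_i(x^p)+128L^2\|\xi_p\|^2,
\]
and the same averaging gives \eqref{eq:swap2}.
\end{proof}

\subsection{Second part of the proof: small-gain analysis}

We now bound each of $Y$, $M$ and $F$ in terms of the others.

\subsubsection{Analysis of the table entries}

\begin{lemma}[Bound on the entries]\label{lem:Y}
We have $Y\le2\Psi_0+5\gamma LF$.
\end{lemma}

\begin{proof}
Since $Y=\gamma^2G_0+\gamma^2\sum_{k<K}\E\|\nabla f_{i_k}(x_k)\|^2$, the bounds \eqref{eq:swap2} and \eqref{eq:eps} give
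\[
Y\le\Psi_0+4\gamma LF+2048\gamma^2L^2Y\le\Psi_0+4\gamma LF+Y/8 .\qedhere
\]
\end{proof}

\subsubsection{Analysis of the table mean}

\begin{lemma}[Bound on the mean]\label{lem:M}
For every real $q\ge100$,
\begin{equation}\label{eq:Mq}
M\le648F/q+15300\,qW .
\end{equation}
Consequently, $M\le6300\sqrt{FW}+1.53\cdot10^6\,W$.
\end{lemma}

\begin{proof}
The last claim is \eqref{eq:Mq} with $q=100+\frac15\sqrt{F/W}$. If $n<2q$, then \eqref{eq:Mq} follows from $M\le3nY$. So assume that $\theta=q/n\le1/2$, and let $v_k$ be as in Lemma~\ref{lem:swap}. Define
\[
r_k=x_k-v_k,\qquad V=q^2\|r\|_T^2,\qquad R=\sum_{t=0}^T\E\|r_{tn}\|^2 .
\]
Since $qr_k=n\Delta v_k$, the quantity $V$ measures the smoothed velocity.

\medskip\noindent\textbf{From the bias to the velocity.}
We have $r_{k+1}=(1-\theta)r_k+\Delta x_k$. Using $1-\theta\le\frac1{1-\theta}-2\theta$ and \eqref{eq:x}, we get
\[
\frac{\|r_{k+1}\|^2}{1-\theta}\le\frac{\|r_k\|^2}{1-\theta}-2\theta\|r_k\|^2-2\gamma\ip{u_k}{r_k}+\frac2n\ip{b_k}{r_k}+2\|\Delta x_k\|^2 .
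\]
Here $\frac2n\ip{b_k}{r_k}\le\theta\|r_k\|^2+\|b_k\|^2/(qn)$. For the term $\ip{u_k}{r_k}$ we use \eqref{eq:swap1}, together with the convexity inequality
\begin{equation}\label{eq:fv}
f(v_{k+1})-f(v_k)\le\theta\big(f(x_k)-f(v_k)\big).
\end{equation}
It follows that $\mathcal E_k=\E\big[\|r_k\|^2/(1-\theta)+(2\gamma/\theta)f(v_k)\big]$ satisfies
\begin{equation}\label{eq:energy}
\mathcal E_{k+1}\le\mathcal E_k-\theta\,\E\|r_k\|^2+\frac{\E\|b_k\|^2}{qn}+\eta_k,
\qquad\eta_k=2\varepsilon_k+2\E\|\Delta x_k\|^2 .
\end{equation}
By \eqref{eq:eps} and Lemma~\ref{lem:crude}, $\sum_{k<K}\eta_k\le288Y$. Also $\mathcal E_K\ge0$, and $\mathcal E_0\le2\Psi_0$ because $v_0=0$. Summing \eqref{eq:energy} and multiplying by $q$ gives
\begin{equation}\label{eq:V}
V\le\|b\|_T^2+288\,qW .
\end{equation}

\medskip\noindent\textbf{The ends of the epochs.}
For $t\ge1$, iterate \eqref{eq:energy} from a step $k$ of epoch $t-1$ up to $tn$, and average over $k$. With all sums taken over epoch $t-1$, this gives
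\[
\E\|r_{tn}\|^2\le\mathcal E_{tn}\le\frac1n\sum_k\mathcal E_k+\sum_k\Big(\frac{\E\|b_k\|^2}{qn}+\eta_k\Big).
\]
Summing \eqref{eq:fv} shows that $\sum_{k<K}f(v_k)\le\sum_{k<K}f(x_k)$. Hence $\frac1n\sum_{k<K}\mathcal E_k\le2V/q^2+2F/q$. Since $\|r_0\|^2\le\Psi_0$, we obtain
\begin{equation}\label{eq:R}
R\le\frac{2V}{q^2}+\frac{\|b\|_T^2}{q}+\frac{2F}{q}+288W .
\end{equation}

\medskip\noindent\textbf{From the velocity to the bias.}
Let $s_k=m_k-r_k$. By \eqref{eq:m} and the recursion for $r_k$, we have $(q-1)r_k=s_k+n\Delta s_k$. Squaring gives
\[
(q-1)^2\|r_k\|^2=\|s_k\|^2+n\big(\|s_{k+1}\|^2-\|s_k\|^2\big)+n(n-1)\|\Delta s_k\|^2 .
\]
Divide by $n$, sum, and use $\|s_0\|^2\le2\Psi_0$ to get
\begin{equation}\label{eq:s}
\|s\|_T^2+\E\|s_K\|^2+(n-1)\sum_{k<K}\E\|\Delta s_k\|^2\le V+2\Psi_0 .
\end{equation}
By Cauchy--Schwarz, $\|s_k-s_{[k]}\|^2$ is at most $k-[k]$ times the sum of $\|\Delta s_l\|^2$ over the epoch. The average of $k-[k]$ over an epoch is $(n-1)/2$, so \eqref{eq:s} implies
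\[
\frac1n\sum_{k<K}\E\|s_k-s_{[k]}\|^2\le\frac{V}{2}+\Psi_0 .
\]
This is the gain of $1/\sqrt2$ mentioned earlier. Since $b_k=(s_k-s_{[k]})+r_k-r_{[k]}$, we have
\[
\|b_k\|^2\le\tfrac32\|s_k-s_{[k]}\|^2+6\|r_k\|^2+6\|r_{[k]}\|^2,
\]
and therefore
\begin{equation}\label{eq:b}
\|b\|_T^2\le\Big(\frac34+\frac6{q^2}\Big)V+6R+\frac32\Psi_0 .
\end{equation}

\medskip\noindent\textbf{Closing the inner loop.}
Substitute \eqref{eq:R} and then \eqref{eq:V} into \eqref{eq:b}. As $q\ge100$,
\[
\|b\|_T^2\le\Big(\frac34+\frac{18}{q^2}+\frac6q\Big)\|b\|_T^2+\frac{12F}q+234\,qW,
\]
and the coefficient in parentheses is at most $5/6$. Thus $\|b\|_T^2\le72F/q+1404\,qW$. Let $X=72F/q+1700\,qW$. Returning to \eqref{eq:V} and \eqref{eq:R}, we find
\[
\|b\|_T^2\le X,\qquad V+2\Psi_0\le X,\qquad R\le X/20 .
\]
Finally, $m_{[k]}=m_k-b_k$ gives $\sum_{t<T}\E\|m_{tn}\|^2\le2\|m\|_T^2+2\|b\|_T^2$. Using $m_k=s_k+r_k$ and \eqref{eq:s},
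\begin{align*}
M&\le3\|m\|_T^2+2\|b\|_T^2+\E\|m_K\|^2\\
&\le6\|s\|_T^2+2\E\|s_K\|^2+6V/q^2+2R+2\|b\|_T^2\le9X,
\end{align*}
which is \eqref{eq:Mq}.
\end{proof}

\subsubsection{Analysis of the iterate}

A gradient sampled early in an epoch affects the iterate more than one sampled late, because it enters the bias sooner. We account for this with the weights
\[
\alpha_j=\frac32-\frac{2j+1}{2n},\qquad0\le j<n .
\]
They are decreasing, lie in $[1/2,3/2]$, and have average one. Let
\[
\beta=\alpha_{n-1}=\frac{n+1}{2n},\qquad z_t=w_{tn}+\beta m_{tn}=x_{tn}-(1-\beta)m_{tn}.
\]

\begin{lemma}[Bound on the iterate]\label{lem:F}
We have $\E\|z_T\|^2+F\le2\Psi_0+15M+414Y$.
\end{lemma}

\begin{proof}
Consider one epoch, with iterates numbered $0,\dots,n$, and write $z,z^+$ for $z_t,z_{t+1}$. By \eqref{eq:m}, summation by parts, and \eqref{eq:w},
\begin{equation}\label{eq:z}
-\gamma\sum_j\alpha_ju_j=\sum_j\alpha_j\Delta m_j+m_0=\beta(m_n-m_0)+\frac1n\sum_{j=0}^{n-1}m_j=z^+-z .
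\end{equation}
Consequently,
\[
2\gamma\sum_j\alpha_j\ip{u_j}{x_j}=\|z\|^2-\|z^+\|^2+\|z^+-z\|^2+2\gamma\sum_j\alpha_j\ip{u_j}{x_j-z}.
\]
By \eqref{eq:x},
\[
2\gamma\ip{u_j}{x_j-z}=\|x_j-z\|^2-\|x_{j+1}-z\|^2+\|\Delta x_j\|^2+\frac2n\ip{b_j}{x_j-z}.
\]
Since the weights are positive and decreasing, it follows that
\[
2\gamma\sum_j\alpha_j\ip{u_j}{x_j-z}\le\frac32\Big(\|x_0-z\|^2+\sum_j\|\Delta x_j\|^2+\frac1n\sum_j\big(\|b_j\|^2+\|x_j-z\|^2\big)\Big).
\]

Let $H=\frac1n\sum_{j<n}\|m_j\|^2$. By \eqref{eq:w}, $\|w_j-w_0\|^2\le H$ for $j\le n$. Since $x_j-z=(w_j-w_0)+m_j-\beta m_0$, we have
\begin{equation}\label{eq:disp}
\frac1n\sum_j\|x_j-z\|^2\le6H+3\|m_0\|^2 .
\end{equation}
The remaining terms satisfy
\[
\|x_0-z\|^2\le\tfrac14\|m_0\|^2,\quad
\frac1n\sum_j\|b_j\|^2\le2H+2\|m_0\|^2,\quad
\|z^+-z\|^2\le3\big(H+\|m_0\|^2+\|m_n\|^2\big).
\]
Collecting these bounds,
\[
2\gamma\sum_j\alpha_j\ip{u_j}{x_j}\le\|z\|^2-\|z^+\|^2+15H+11\|m_0\|^2+3\|m_n\|^2+\frac32\sum_j\|\Delta x_j\|^2 .
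\]
Apply \eqref{eq:swap1} with $\theta=0$, so that $v_k=0$. Since $1\le2\alpha_j\le3$ and $f\ge0$, the expectation of the left side is at least $\gamma\sum_j\E f(x_j)-3\sum_j\varepsilon_j$. Summing over the epochs and using \eqref{eq:eps} and Lemma~\ref{lem:crude} gives
\[
\E\|z_T\|^2+F\le\|z_0\|^2+15M+18Y+396Y .
\]
The lemma follows because $\|z_0\|^2\le2\Psi_0$.
\end{proof}

\subsubsection{A nonlinear small-gain theorem}

The next lemma is a variant of the small-gain bound in \cite{og}. Here the coefficient of the square root depends on the other signal in the loop.

\begin{lemma}[Small-gain bound]\label{lem:sg}
Suppose that nonnegative real numbers satisfy
\[
F\le aW+b\sqrt{WF},\qquad W\le d+gF,\qquad g(2a+b^2)\le1/2 .
\]
Then $W\le2d$ and $F\le2(2a+b^2)d$.
\end{lemma}

\begin{proof}
Since $b\sqrt{WF}\le(F+b^2W)/2$, the first inequality gives $F\le(2a+b^2)W$. The second then gives $W\le d+W/2$.
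\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:M} and~\ref{lem:F} give $F\le3\cdot10^7\,W+10^5\sqrt{WF}$. Lemma~\ref{lem:Y} gives $W\le3\Psi_0+5\gamma LF$. If $\gamma L\le c=10^{-12}$, then Lemma~\ref{lem:sg} applies and bounds $F$ and $W$ by absolute multiples of $\Psi_0$. Using Lemmas~\ref{lem:M} and~\ref{lem:F} once more, we obtain an absolute constant $C_0$ such that, for every $T$,
\begin{equation}\label{eq:all}
F+Y+M+\E\|z_T\|^2\le C_0\Psi_0 .
\end{equation}
Part (a) follows by Jensen's inequality.

For part (b), we draw two conclusions from \eqref{eq:all}. First, $x_{Tn}=z_T+(1-\beta)m_{Tn}$, so
\begin{equation}\label{eq:unif}
\E\Psi_T\le2\E\|z_T\|^2+\tfrac32M+Y\le2C_0\Psi_0 .
\end{equation}
Second, within an epoch $x_j-x_0=(w_j-w_0)+m_j-m_0$, so \eqref{eq:disp} also holds with $x_0$ in place of $z$. By Assumption~\ref{a2},
\[
\|x_0\|^2\le\frac2n\sum_j\big(\|x_j\|^2+\|x_j-x_0\|^2\big)\le\frac4{\mu n}\sum_jf(x_j)+12H+6\|m_0\|^2 .
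\]
Summing over the epochs,
\begin{equation}\label{eq:sum}
\sum_{t<T}\E\Psi_t\le\frac{4F}{\gamma\mu n}+13M+Y\le\frac{13C_0\Psi_0}{\min(1,\gamma\mu n)} .
\end{equation}

The point and table at the starts of the epochs form a Markov chain, and our bounds hold from every initial state. So \eqref{eq:unif} gives $\E\Psi_T\le2C_0\E\Psi_t$ for all $t\le T$. Averaging over $t<T$ and using \eqref{eq:sum},
\[
\E\Psi_T\le\frac{26C_0^2}{T\min(1,\gamma\mu n)}\,\Psi_0 .
\]
Let $T_0=\lceil52C_0^2/\min(1,\gamma\mu n)\rceil$. By the Markov property, $\E\Psi_t$ is at least halved every $T_0$ epochs. Together with \eqref{eq:unif}, this gives $\E\Psi_t\le2C_0\,2^{-\lfloor t/T_0\rfloor}\Psi_0$, which proves (b).
\end{proof}

\section{Proof that reshuffling is needed}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The two coordinates evolve separately. Consider one with curvature $\lambda\in\{\mu,L\}$, call its value $x_k$, and let $\rho=\gamma\lambda$. With a fixed order, the entry replaced at step $k$ was written at step $k-n$. Hence
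\begin{equation}\label{eq:cyc}
x_{k+1}=x_k-\rho\Big(x_k-x_{k-n}+\frac1n\sum_{j=1}^nx_{k-j}\Big),\qquad k\ge0 .
\end{equation}
Here $x_0=1$, and the values $x_k$ for $k<0$ are all $0$ or all $1$, according to the initial table.

Suppose first that $\gamma<100/(nL)$, and take $\lambda=\mu$. As long as all past values have modulus at most $3/2$, we have $|\Delta x_k|\le9\rho/2$. By induction, $|x_k-1|\le1/2$ for $k\le1/(9\rho)$, and $1/(9\rho)>n\kappa/900$.

Now suppose that $\gamma\ge100/(nL)$. Take $\lambda=L$, so that $a=n\rho\ge100$, and define
\[
\chi(z)=z-1+\rho\Big(1-z^{-n}+\frac1n\sum_{j=1}^nz^{-j}\Big).
\]
If $x_k$ were bounded, we could multiply \eqref{eq:cyc} by $z^{-k}$ and sum, for any $|z|>1$. For the two initial tables, this gives respectively
\[
\chi(z)\sum_{k\ge0}x_kz^{-k}=z
\qquad\text{and}\qquad
\chi(z)\sum_{k\ge0}(x_k-1)z^{-k}=-\frac{\rho z}{z-1}.
\]
Neither right side vanishes. So it suffices to find a zero of $\chi$ with $|z|>1$.

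Put $s=n(z-1)$. For $s\ne0,-1$, the equation $\chi(z)=0$ is equivalent to
\begin{equation}\label{eq:root}
z^{-n}=1+\frac{\zeta(s)}a,\qquad\text{where}\quad\zeta(s)=\frac{s^2}{s+1}=s-1+\frac1{s+1}.
\end{equation}
Let $\omega=e^{2\pi\mathrm i/n}$ and $s_0=n(\omega-1)$. Then $\operatorname{Re}s_0\le0$ and $4\le|s_0|\le2\pi$. On the disc $D=\{s:|s-s_0|\le1/4\}$ we have $|s+1|\ge11/4$, and therefore
\[
\operatorname{Re}\zeta(s)\le-1/3,\qquad|\zeta(s)|\le8 .
\]
In particular, the principal logarithm $\ell(s)=\log(1+\zeta(s)/a)$ is continuous on $D$, with $|\ell(s)|\le0.1$. The map $\Phi(s)=n(\omega e^{-\ell(s)/n}-1)$ satisfies
\[
|\Phi(s)-s_0|\le n(e^{0.1/n}-1)<1/4 .
\]
By Brouwer's theorem it has a fixed point $s\in D$. Then $z=1+s/n=\omega e^{-\ell(s)/n}$ solves \eqref{eq:root}, and
\[
|z|^{-2n}=\Big|1+\frac{\zeta(s)}a\Big|^2\le1-\frac2{3a}+\frac{64}{a^2}<1 .
\]
Thus $|z|>1$, as required.
\end{proof}

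\section{Conclusion}

We have used a nonlinear small-gain argument to show that SAGA keeps its $O((n+\kappa)\log(1/\epsilon))$ complexity under random reshuffling, and we have shown that it loses this complexity when the order is fixed. Several questions remain.

First, we do not know the largest admissible constant $c$. Our proof loses large factors in the bound on the table mean. A better multiplier might recover much of this loss.

Second, we have treated only smooth problems. With a proximal step, the table mean is no longer a filter of the velocity alone, and Lemmas~\ref{lem:stab} and~\ref{lem:M} would both need new proofs.

Third, it would be interesting to know whether directly accelerated table methods keep their $O((n+\sqrt{n\kappa})\log(1/\epsilon))$ complexity under reshuffling. Momentum steps are not nonexpansive, so the exchange argument would need a different source of stability.

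\end{document}
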